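# Schur dynamics, one box at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For principal specializations, we factor the Markov chains underlying the Schur processes into hook walks, one walk for each box added or removed.

The main application is an exact sampler for $q^{volume}$-distributed skew plane partitions with any back wall. Its expected running time is $O(n\log n)$, uniformly in $q$, where $n$ is the number of boxes in the support. This is optimal up to the logarithm, while earlier combinatorial samplers take time of order $n^{3/2}$. The same bound holds for semistandard tableaux, boxed plane partitions, and domino tilings of the Aztec diamond.

**Contents**

Introduction
1. Principal Schur processes
2. Exact sampling theorems
3. Example 1. Skew and boxed plane partitions
4. Example 2. The Aztec diamond
5. Three random procedures
6. Analysis of the hook walk
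7. Adding a strip
8. Removing a strip
9. Application to the Schur processes
10. Application to tableaux

References

## Introduction

The *Schur processes* of Okounkov and Reshetikhin [OR] are random sequences of partitions that describe, among other things, plane partitions and domino tilings. Borodin [B] used two commuting families of stochastic matrices, $p^\uparrow$ and $p^\downarrow$, to build Markov chains that turn one Schur process into another. By iterating them he sampled the measure $q^{volume}$ on skew plane partitions inside an $A\times B$ rectangle with at most $AB(B+1)/2$ geometric random variables.

These dynamics were later extended to Macdonald processes [BC], [BP]. The sampler was improved in [BBBCCV], where only one random variable is used per box of the support. Each variable, however, triggers the update of a whole partition, so for an $A\times A$ support and $q$ near 1 the running time remains of order $A^3$. The bijection used in [BFP], the samplers for boxed plane partitions [Kr], [BG], [BGR], and domino shuffling [EKLP] are also cubic in the side length. In terms of the area $n$, they all cost $n^{3/2}$. So does the determinantal method for planar dimers [W]. Fast matrix multiplication lowers the exponent for the determinants involved to $\omega/2$, which is optimal for counting with general weights [CW].

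In this paper we reduce the expected cost to $O(n\log n)$. The constant is absolute: it depends neither on the back wall nor on $q$. Writing down the output already takes $n$ operations. We know of no earlier exact sampler with nearly linear running time for any of these models.

The proof has two steps. First, when the variables of the Schur functions form a geometric progression, we show that a transition of $p^\uparrow$ or $p^\downarrow$ that moves $k$ boxes can be performed by exactly $k$ hook walks, each of logarithmic expected length. This gives a fast sampler for a large class of Schur processes (Theorem 2).

Second, the diagonal slices of a skew plane partition do not belong to that class in general, so we slice by the values of the entries instead. The number of such slices is unbounded as $q\to1$, and we show how to visit only the places where something may happen (Theorem 3 and Corollary 4).

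The one-box walk is a variant of the hook walks of Greene, Nijenhuis and Wilf [GNW1], [GNW2], of Kerov's $q$-hook walk [Ke], and of the weighted walks of [CKP]. Product formulas for $p^\downarrow$ like (10) below appear in [BG], [BGR]. The random labels of Section 10 were suggested by the content tabloids of [Kr]. The new ingredient is the way in which one-box walks are combined into whole strips.

Our algorithms use more random numbers than [BBBCCV]. We do not improve the known bounds for Schur processes with completely arbitrary parameters.

## 1. Principal Schur processes

Notation for symmetric functions follows [M] and [B]. Fix $q>0$ and set
$$[k]=\frac{1-q^k}{1-q}\quad(k\in\mathbb Z),\qquad \sigma_N=(1,q,\dots,q^{N-1}).$$
At $q=1$ all formulas are understood as limits. We write $[k]!$ and $\binom Nk_q$ for the corresponding factorials and binomial coefficients.

Call a specialization $\rho$ *elementary* if $\sum_k h_k(\rho)u^k$ equals $(1-\alpha u)^{-1}$, $1+\beta u$, or $e^{\gamma u}$, with a positive parameter. Put $k=|\mu/\lambda|$. In the first case $s_{\mu/\lambda}(\rho)$ equals $\alpha^k$ on horizontal strips, and in the second it equals $\beta^k$ on vertical strips; it vanishes on other shapes. In the third case it is $\gamma^k/k!$ times the number of standard tableaux of shape $\mu/\lambda$.

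The Schur process with specializations $\rho_0^+,\dots,\rho_{L-1}^+;\rho_1^-,\dots,\rho_L^-$ is the probability measure on sequences $\lambda^{(1)}\supset\mu^{(1)}\subset\lambda^{(2)}\supset\dots\subset\lambda^{(L)}$ proportional to
$$s_{\lambda^{(1)}}(\rho_0^+)\,s_{\lambda^{(1)}/\mu^{(1)}}(\rho_1^-)\,s_{\lambda^{(2)}/\mu^{(1)}}(\rho_1^+)\cdots s_{\lambda^{(L)}/\mu^{(L-1)}}(\rho_{L-1}^+)\,s_{\lambda^{(L)}}(\rho_L^-).$$
We assume that the total weight is finite. To avoid repeated slices, we also assume that $\rho_j^+$ and $\rho_j^-$ are never both trivial.

With $H(\sigma;\rho)=\sum_\lambda s_\lambda(\sigma)s_\lambda(\rho)$, the stochastic matrices of [B, Section 9] are
$$p^\uparrow_{\lambda\mu}(\sigma;\rho)=\frac{s_\mu(\sigma)\,s_{\mu/\lambda}(\rho)}{H(\sigma;\rho)\,s_\lambda(\sigma)},\qquad 
p^\downarrow_{\lambda\mu}(\sigma;\rho)=\frac{s_\mu(\sigma)\,s_{\lambda/\mu}(\rho)}{s_\lambda(\sigma,\rho)}.$$
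Let $\rho^+_{[0,j]}$ be the union of $\rho_0^+,\dots,\rho_j^+$. By [B, (23)], the partitions $\lambda^{(L)},\mu^{(L-1)},\lambda^{(L-1)},\dots$ are obtained by starting from $\varnothing$ and applying in turn
$$p^\uparrow(\rho^+_{[0,L-1]};\rho_L^-),\quad p^\downarrow(\rho^+_{[0,L-2]};\rho^+_{L-1}),\quad p^\uparrow(\rho^+_{[0,L-2]};\rho^-_{L-1}),\ \dots\tag{1}$$
The branching rule gives $p^\uparrow(\sigma;\rho,\rho')=p^\uparrow(\sigma;\rho)\,p^\uparrow(\sigma;\rho')$.

**Definition 1.** A Schur process is *principal of type $(N,K)$*, $N\ge1$, if the following two conditions hold.

- The nontrivial $\rho_j^+$, listed in order, are the single variables $1,q,\dots,q^{N-1}$.
- The $\rho_j^-$ are unions of elementary specializations with arbitrary parameters, $K$ of them in total.

For such a process we denote by $V=|\lambda^{(L)}|+\sum_{j<L}|\lambda^{(j)}/\mu^{(j)}|$ the number of boxes added along (1).

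## 2. Exact sampling theorems

As in [B], let $G^\xi_{a,b}$ be the distribution on $\{a,\dots,b\}$ with weights proportional to $\xi^k$. We allow $b=\infty$ when $\xi<1$.

An *operation* is an arithmetic operation, a comparison, a memory access, or one sample from some $G^\xi_{a,b}$. Each specialization of type $\gamma$ will also require one Poisson sample.

**Theorem 2.** *A principal Schur process of type $(N,K)$ can be sampled exactly so that, conditionally on $V$, the expected number of operations is*
$$O\bigl(N(N+K)+V\log(N+V)\bigr).$$

The first term is the cost of writing down all the slices.

**Theorem 3.** *Let $\lambda$ be a Young diagram with $n\ge2$ boxes, let $\ell(\lambda)\le m\le\infty$, and let $0<q\le1$, with $q<1$ if $m=\infty$. Give each semistandard tableau $T$ of shape $\lambda$ with positive entries at most $m$ a probability proportional to $q^{\sum_uT(u)}$. This distribution can be sampled exactly in an expected number $O(n\log n)$ of operations.*

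The constants in both theorems are absolute. In Theorem 3 all samples have $\xi\in\{q,q^{-1}\}$, and all arithmetic is done on integers of size $O(n+\max T)$. For $q=1$ the algorithm needs only uniform random integers.

Theorems 2 and 3 are proved in Sections 9 and 10.

## 3. Example 1. Skew and boxed plane partitions

Let $\pi$ be a Young diagram inside the rectangle $B^A$ with $A$ rows and $B$ columns. A skew plane partition $\Pi$ with back wall $\pi$ is a filling of $B^A/\pi$ by nonnegative integers that weakly decrease along rows and columns. Its volume is the sum of its entries.

**Corollary 4.** *For any $\pi$ with $n=AB-|\pi|\ge2$ and any $0<q<1$, the measure $q^{volume}$ on skew plane partitions with back wall $\pi$ can be sampled exactly in expected time $O(n\log n)$.*

*The same bound, with $n=AB$, holds for plane partitions in an $A\times B\times C$ box, for every $C$ and every $q>0$.*

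*Proof.* Set $\lambda_i=B-\pi_{A+1-i}$ and $T(i,j)=\Pi_{A+1-i,\,B+1-j}+i$. This is a bijection onto the semistandard tableaux of shape $\lambda$, and $\sum_u T(u)$ differs from the volume by a constant. Apply Theorem 3 with $m=\infty$.

For $\pi=\varnothing$, the condition $\Pi\le C$ becomes $T\le A+C$, so we take $m=A+C$. Taking the complement inside the box reduces $q>1$ to $q<1$. ∎

For example, a uniform lozenge tiling of the regular hexagon with side $A$ costs $O(A^2\log A)$ operations.

## 4. Example 2. The Aztec diamond

**Corollary 5.** *The uniform measure and the measures $q^{volume}$ on domino tilings of the Aztec diamond of order $N\ge2$ can be sampled exactly in expected time $O(N^2\log N)$.*

*Proof.* By [BBBCCV, Section 2.2], read backwards, the diagonals of a tiling encode a sequence of partitions from $\varnothing$ to $\varnothing$. In this sequence one alternately adds a horizontal strip and removes a vertical strip, $N$ times each.

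For the stated measures this is a Schur process in which the parameters of the horizontal strips form a geometric progression [BBBCCV, Section 2.1]. Multiplying these parameters by a constant and dividing the others by it does not change the measure. The process is therefore principal of type $(N,N)$.

Every vertical strip has at most $N$ boxes, so $V\le N^2$. Apply Theorem 2. ∎

## 5. Three random procedures

Given a finite set $X\subset\mathbb Z$, call its elements *particles* and all other integers *holes*. For integers $x\ne y$ put
$$b(x,y)=\frac{[x-y+1]}{[x-y]}=\frac{q^{x+1}-q^y}{q^x-q^y}.$$
This number is nonnegative, and it vanishes only for $y=x+1$. For disjoint sets $S,S'$ and for $x\in X$ put
$$b(S,S')=\prod_{x\in S,\ y\in S'}b(x,y),\qquad a(x,X)=\prod_{y\in X\setminus x}b(x,y).$$

The first procedure takes a nonempty $X$ and an integer $w>\max X$. Let $Q=\max(q,q^{-1})$.

**Walk$(X,w)$.**

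1. Sample $r$ from $G^Q_{1,|X|}$, and let $x$ be the $r$th smallest particle.
2. If $Q=1$, set $h=w$. Otherwise sample $g$ from $G^{1/Q}_{1,\infty}$, and let $h$ be the smaller of $w$ and the $g$th hole to the right of $x$.
3. While $h>x+1$: sample $z$ from $G^Q_{x+1,h-1}$, and set $x=z$ if $z$ is a particle, $h=z$ if it is a hole.
4. Return $x$.

A particle together with a hole to its right encodes a box of a Young diagram, and the sites between them encode the rest of its hook. Thus step 3 is a hook walk.

**Proposition 6.** *Walk$(X,w)$ returns $y\in X$ with probability $a(y,X)/[\,|X|\,]$. The expected number of passes through step 3 is at most $3+2\ln(w-\min X)$.*

The output law does not depend on $w$, and we sometimes omit this argument.

The second procedure takes a partition $\lambda$ with $\ell(\lambda)\le N$ and an elementary $\rho$ with $H(\sigma_N;\rho)<\infty$. It starts from $X=X(\lambda):=\{\lambda_i-i:1\le i\le N\}$ and produces a set of the form $X(\mu)$.

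**Up$(\lambda,N,\rho)$.**

- *Type $\beta$.* Let $k$ be the sum of independent samples from $G_{0,1}^{\beta q^i}$, $0\le i<N$. Repeat $k$ times: erase the particle Walk$(X)$ from $X$. Then put each erased particle back, one site to the right of where it was.
- *Type $\alpha$.* Let $k$ be the sum of independent samples from $G_{0,\infty}^{\alpha q^i}$, $0\le i<N$. Repeat $k$ times: add the site Walk$(X)+1$ to $X$. Then move each original particle to the end of the run of added sites immediately following it, if there is one, and keep only these $N$ particles.
- *Type $\gamma$.* Let $k$ be Poisson with mean $\gamma[N]$. Repeat $k$ times: move the particle Walk$(X)$ one site to the right.

**Proposition 7.** *Up$(\lambda,N,\rho)$ produces $\mu$ with probability $p^\uparrow_{\lambda\mu}(\sigma_N;\rho)$.*

The third procedure takes $\lambda$ and a finite $m\ge\max(1,\ell(\lambda))$. Its particles correspond to the columns of $\lambda$.

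**Down$(\lambda,m)$.**

1. Set $X=\{m-1+j-\lambda'_j:1\le j\le\lambda_1\}$ and $S=\varnothing$.
2. For $w$ running from $m-1+\lambda_1$ down to $0$, and as long as $X\neq\varnothing$, do one of the following.
   - If $w\in X$, erase $w$ from $X$.
   - If $w\notin X$, then with probability $1-[w-|X|]/[w]$ transfer the particle Walk$(X,w)$ from $X$ to $S$.
3. Remove the bottom box from every column whose particle lies in $S$.

The probability in step 2 is that of a sample from $G^q_{1,w}$ exceeding $w-|X|$. A site vacated by a transfer counts as a hole when $w$ reaches it, so it can cause a further transfer.

**Proposition 8.** *Down$(\lambda,m)$ produces $\mu$ with probability $p^\downarrow_{\lambda\mu}(\sigma_{m-1};q^{m-1})$.*

Propositions 6, 7 and 8 are proved in Sections 6, 7 and 8.

**Example 9.** Take $q=1$, $\lambda=(2,1)$ and $m=3$, so that $X=\{1,3\}$. There are three possibilities at $w=4$.

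- With probability $1/2$ nothing is transferred. Particle 1 is then transferred later with probability $1/2$.
- With probability $1/8$ particle 1 is transferred, and no other transfer follows.
- With probability $3/8$ particle 3 is transferred. Particle 1 then follows with probability $1-\frac23\cdot\frac12=\frac23$.

The shapes $(2,1),(2),(1,1),(1)$ thus receive probabilities $\frac28,\frac38,\frac18,\frac28$. These are the values of $s_\mu(1,1)/s_\lambda(1,1,1)$.

## 6. Analysis of the hook walk

We need two standard facts about independent exponential variables $\tau_z$ with finite total rate.

First, the position of the minimum is distributed proportionally to the rates. Given its position and value, the excesses of the other variables are again independent exponentials with the same rates.

Second, let an index set grow one element at a time. Then the events that the new element carries the current minimum are independent. Indeed, the relative order of the old variables is independent of their minimum value.

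*Proof of Proposition 6.* Let $N=|X|$. Replacing $q$ by $q^{-1}$ multiplies both $a(y,X)$ and $[N]$ by $q^{1-N}$, so we may assume $q=Q\ge1$. The output law is continuous as $q\downarrow1$, so for the first claim we may assume $q>1$.

Give each integer $z<w$ an independent exponential variable $\tau_z$ of rate $q^z$. Consider the following search, started from the open interval $(-\infty,w)$. Draw the site of the current interval with the smallest $\tau_z$. Make it the left endpoint if it is a particle, and the right endpoint if it is a hole. Repeat while the interval contains sites. By the first fact, each draw has weights $q^z$, as in step 3.

Call $z$ *marked* if $\tau_z=\min_{z'\le z}\tau_{z'}$. Sites are marked independently with probability $1-q^{-1}$. Until it meets a particle, the search draws exactly the marked sites, from right to left. The event $E$ that it meets a particle therefore has probability
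$$1-q^{-N}=(1-q^{-1})\,q^{1-N}[N].\tag{2}$$
Given $E$, the first particle met is the rightmost marked one, whose rank has law $G^q_{1,N}$. At that moment the right endpoint is the first marked hole to its right, or $w$ if there is none. These are steps 1 and 2. Hence the search conditioned on $E$ is Walk$(X,w)$.

Fix $y\in X$. Call $z\le y$ a *record* if $\tau_z$ is minimal on $[z,y]$, and call $z>y$ a record if $\tau_z$ is minimal on $[y+1,z]$.

Suppose the current interval $(x,h)$ satisfies $x\le y<h$. The next site drawn is a record, and no record lies strictly between it and the endpoint on the same side of $y+\frac12$. The inequalities $x\le y<h$ persist exactly when this site is a particle $\le y$ or a hole $>y$. By induction we obtain:

$(*)$ The search from $(x,h)$ ends at $(y,y+1)$ if and only if all records in $(x,y]$ are particles and all records in $(y,h)$ are holes. In that case the sites drawn are exactly the records in $(x,h)$.

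Different sites are records independently, and
$$\mathbb P(y-d\text{ is a record})=\frac1{[d+1]}\quad(d\ge0),\qquad \mathbb P(y+d\text{ is a record})=\frac{q^{d-1}}{[d]}\quad(d\ge1).\tag{3}$$
So a site $z<y$ fails to be a record with probability $q/b(y,z)$, and a site $z>y$ fails with probability $b(y,z)/q$. Moreover,
$$\prod_{z<y}\frac q{b(y,z)}=\prod_{d\ge1}\frac{q[d]}{[d+1]}=1-q^{-1}.$$
By $(*)$, the search from $(-\infty,w)$ ends at $(y,y+1)$ with probability
$$\prod_{z<y,\ z\notin X}\frac q{b(y,z)}\prod_{z>y,\ z\in X}\frac{b(y,z)}q=(1-q^{-1})\,q^{1-N}a(y,X).$$
This event is contained in $E$. Dividing by (2) proves the first claim.

For the second claim let $q\ge1$ and $D=w-\min X$. Condition on steps 1 and 2, realize step 3 as the search from $(x,h)$ with fresh variables $\tau_z$, and condition also on its output $y$. By $(*)$, this forces some record indicators to vanish and leaves the laws of the others unchanged. The probabilities (3) satisfy
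$$\frac1{[d+1]}\le\frac1{d+1},\qquad \frac{q^{d-1}}{[d]}=\frac1{q[d]}+1-q^{-1}\le\frac1d+1-q^{-1}.$$
To the right of $y$ only holes can be records. For $q>1$ there are fewer than $g$ holes in $(x,h)$. The conditional mean number of draws is therefore at most
$$2\sum_{d=1}^D\frac1d+(1-q^{-1})\,g,$$
where the last term is absent for $q=1$. Since $(1-q^{-1})\,\mathbb Eg=1$, the bound follows. ∎

## 7. Adding a strip

The next lemma is a form of a classical partial fraction expansion, cf. [M, III.2]. Put
$$\varphi_w(x)=q^x[w-x]=\frac{q^x-q^w}{1-q}.$$

**Lemma 10.** *For any finite $S\subset\mathbb Z$ and any integer $w$,*
$$\sum_{x\in S}a(x,S)=[\,|S|\,],\tag{4}$$
$$\prod_{x\in S}\varphi_w(x)=\prod_{x\in S}\varphi_{w-1}(x)+q^{w-1}\sum_{x\in S}a(x,S)\prod_{y\in S\setminus x}\varphi_{w-1}(y).\tag{5}$$

*Proof.* By continuity, assume $q\ne1$. We have
$$\prod_{x\in S}(q^x-qu)=\prod_{x\in S}(q^x-u)+(1-q)\,u\sum_{x\in S}a(x,S)\prod_{y\in S\setminus x}(q^y-u),$$
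because both sides are polynomials in $u$ of degree at most $|S|$ that agree at $u=0$ and at $u=q^x$, $x\in S$. The leading coefficients give (4), and $u=q^{w-1}$ gives (5). ∎

Directly from the definitions, we also have
$$a(x,X)\,b(S\setminus x,X\setminus S)=a(x,S)\,b(S,X\setminus S),\qquad x\in S\subset X.\tag{6}$$

*Proof of Proposition 7.* In this proof $s_\lambda$, $e_k$ and $h_k$ are evaluated at $\sigma_N$. By [M, I.3, Example 1],
$$s_\lambda=\prod_{1\le i<j\le N}\frac{q^{\lambda_i-i}-q^{\lambda_j-j}}{q^{-i}-q^{-j}},\qquad e_k=q^{\binom k2}\binom Nk_q,\qquad h_k=\binom{N+k-1}k_q.$$
If $X(\mu)$ is obtained from $X=X(\lambda)$ by shifting a $k$-element subset $S$ one site to the right, the first formula gives
$$s_\mu/s_\lambda=q^{\binom k2}\,b(S,X\setminus S).\tag{7}$$
The right side vanishes if the shift causes a collision.

*Type $\gamma$.* By Proposition 6 and (7), each step leads from $\nu$ to $\nu+\square$ with probability $s_{\nu+\square}/([N]s_\nu)$. Every path of length $k$ from $\lambda$ to $\mu$ thus has probability $s_\mu/([N]^ks_\lambda)$. Sum over the paths, multiply by $e^{-\gamma[N]}(\gamma[N])^k/k!$, and use $H(\sigma_N;\rho)=e^{\gamma[N]}$.

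*Type $\beta$.* The value $k$ has probability $\beta^ke_k/H(\sigma_N;\rho)$. We claim that, given $k$, the erased set equals $S$ with probability $b(S,X\setminus S)/\binom Nk_q$. Use induction on $k$ and split according to the first particle erased. By (6) and (4), the probability is
$$\sum_{x\in S}\frac{a(x,X)}{[N]}\,\frac{b(S\setminus x,X\setminus S)}{\binom{N-1}{k-1}_q}=\frac{[k]\,b(S,X\setminus S)}{[N]\binom{N-1}{k-1}_q},$$
as claimed. By (7) this equals $s_\mu/(s_\lambda e_k)$, which gives the result.

*Type $\alpha$.* The value $k$ has probability $\alpha^kh_k/H(\sigma_N;\rho)$. We show by induction that, given $k$, each horizontal strip $\mu/\lambda$ of size $k$ with $\ell(\mu)\le N$ has probability $s_\mu/(s_\lambda h_k)$.

Encode the strip by the set of integers $R=\bigcup_i(\lambda_i-i,\mu_i-i]$. These intervals are disjoint from one another and from $X(\lambda)$, and
$$X(\lambda)\sqcup R=X(\mu)\sqcup(R-1).\tag{8}$$
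Walk always returns a particle followed by a hole, so the set of added sites is always of this form.

The last site added is some $r\in R$ with $r+1\notin R$. Let $\nu/\lambda$ be the strip encoded by $R\setminus r$. Then $r-1\in X(\nu)$. Using (8) for $\nu$, and then (7), we get
$$a\bigl(r-1,\,X(\lambda)\cup(R\setminus r)\bigr)=a(r-1,X(\nu))\,a(r,R)=\frac{s_\mu}{s_\nu}\,a(r,R).$$
The contribution of this $r$ to the probability of $R$ is therefore
$$\frac{s_\nu}{s_\lambda h_{k-1}}\cdot\frac{s_\mu\,a(r,R)}{s_\nu\,[N+k-1]}=\frac{s_\mu\,a(r,R)}{s_\lambda h_{k-1}[N+k-1]}.$$
Since $a(r,R)=0$ when $r+1\in R$, we may sum the right side over all $r\in R$. By (4) the total is $s_\mu[k]/(s_\lambda h_{k-1}[N+k-1])=s_\mu/(s_\lambda h_k)$. ∎

## 8. Removing a strip

In this section $N=|X|$ and $k=|S|$. For $S\subset X\subset\{0,\dots,w\}$ set
$$F_{w,X}(S)=q^{\binom k2-(N-1)k}\,b(S,X\setminus S)\prod_{x\in S}\varphi_w(x)\prod_{y\in X\setminus S}[y],$$
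$$Z_{w,N}=[w][w-1]\cdots[w-N+1].$$

**Lemma 11.** *Let $N\le w$. Step 2 of Down, started at $w$ with the set $X$, transfers exactly the set $S$ with probability $F_{w,X}(S)/Z_{w,N}$.*

*Proof.* We use induction on $w$. The claim is trivial for $X=\varnothing$, which covers $w=0$.

Suppose $w\in X$. If $w\in S$, both sides vanish. Otherwise, the identity $b(x,w)\varphi_w(x)=q\,\varphi_{w-1}(x)$ gives
$$F_{w,X}(S)=[w]\,F_{w-1,X\setminus w}(S).$$
As $Z_{w,N}=[w]Z_{w-1,N-1}$, the induction hypothesis applies.

Suppose $w\notin X$. Expand $\prod_{x\in S}\varphi_w(x)$ by (5), and apply (6). The exponent $\binom k2-(N-1)k$ increases by $N-1$ when $(N,k)$ is replaced by $(N-1,k-1)$. Hence
$$F_{w,X}(S)=F_{w-1,X}(S)+q^{w-N}\sum_{x\in S}a(x,X)\,F_{w-1,X\setminus x}(S\setminus x).$$
For $N<w$, division by $Z_{w,N}$ yields
$$\frac{F_{w,X}(S)}{Z_{w,N}}=\frac{[w-N]}{[w]}\,\frac{F_{w-1,X}(S)}{Z_{w-1,N}}+\frac{q^{w-N}[N]}{[w]}\sum_{x\in S}\frac{a(x,X)}{[N]}\,\frac{F_{w-1,X\setminus x}(S\setminus x)}{Z_{w-1,N-1}}.$$
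We have $[w-N]+q^{w-N}[N]=[w]$. By Proposition 6, this is therefore the recursion satisfied by the output law of the procedure.

If $N=w$, a transfer is certain, and we must check that $F_{w-1,X}$ vanishes. Here $X=\{0,\dots,w-1\}$. A nonzero value requires $0\in S$, because $[0]=0$. It then requires $1,\dots,w-1\in S$, because $b(x,x+1)=0$. But $\varphi_{w-1}(w-1)=0$. ∎

*Proof of Proposition 8.* Take $N\ge\lambda_1$, and put $w=m-1+N$ and $x_j=m-1+j-\lambda_j'$ for $1\le j\le N$. The hook-content formula and the product formula for hook lengths [M, I.3, Example 1, and I.1, Example 1] give
$$s_\lambda(\sigma_m)=q^{\sum_j\binom{\lambda_j'}2}\prod_{(i,j)\in\lambda}\frac{[m+j-i]}{[h(i,j)]}
=q^{\sum_j\binom{\lambda_j'}2}\prod_{i<j}[x_j-x_i]\prod_{j=1}^N\frac{[m+j-1]!}{[x_j]!\,[w-x_j]!}.\tag{9}$$

Now let $N=\lambda_1$ and $X=\{x_1,\dots,x_N\}$. Given $S\subset X$, let $\varepsilon_j$ be the indicator of $x_j\in S$, and put $\mu'_j=\lambda_j'-\varepsilon_j$.

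These numbers fail to be the column lengths of a partition with at most $m-1$ rows in exactly two cases. Either $x_j\in S$ and $x_j+1\in X\setminus S$ for some $j$, or $0\in X\setminus S$. In both cases $F_{w,X}(S)=0$. The remaining sets $S$ correspond bijectively to the horizontal strips $\lambda/\mu$ with $\ell(\mu)\le m-1$.

Apply (9) to $(\mu,m-1)$ with the same $N$. Then $w$ becomes $w-1$ and $x_j$ becomes $x_j-1+\varepsilon_j$, so
$$\frac{s_\mu(\sigma_{m-1})}{s_\lambda(\sigma_m)}=\frac{q^{-\sum_j\varepsilon_j(\lambda'_j-1)}}{Z_{w,N}}\prod_{i<j}\frac{[x_j-x_i+\varepsilon_j-\varepsilon_i]}{[x_j-x_i]}\prod_{x\in S}[w-x]\prod_{y\in X\setminus S}[y].$$
A pair $i<j$ contributes $b(x_j,x_i)$ if $(\varepsilon_i,\varepsilon_j)=(0,1)$, and $q^{-1}b(x_i,x_j)$ if $(\varepsilon_i,\varepsilon_j)=(1,0)$. Other pairs contribute 1. The number of pairs of the second kind is $\sum_j\varepsilon_j(N-j)-\binom k2$.

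After multiplication by $s_{\lambda/\mu}(q^{m-1})=q^{(m-1)k}$, the total exponent of $q$ is
$$\sum_j\varepsilon_j\bigl(m-\lambda_j'-N+j\bigr)+\binom k2=\sum_{x\in S}x-(N-1)k+\binom k2.$$
Thus
$$p^\downarrow_{\lambda\mu}(\sigma_{m-1};q^{m-1})=F_{w,X}(S)/Z_{w,N},\tag{10}$$
and Lemma 11 completes the proof. ∎

## 9. Application to the Schur processes

We first describe the implementation, which is used for both theorems.

The *row sites* $\lambda_i-i$, $i\ge1$, and the *column sites* $j-1-\lambda_j'$, $j\ge1$, partition $\mathbb Z$ [M, I, (1.7)]. Up works with row sites. Down works with column sites shifted by $m$, and Walk commutes with shifts. So a single binary word serves for all calls.

Store this word on a window of $D\ge2$ sites containing everything that changes, together with a balanced binary tree of partial sums. Initialization costs $O(D)$, and reading a letter costs $O(1)$. It costs $O(\log D)$ to change a letter, to count the letters of either kind in an interval, or to locate the $r$th letter of either kind.

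By Proposition 6, each call of Walk then has expected cost $O(\log D)$, conditionally on the past. Updating the word and the row and column lengths also costs $O(\log D)$ per box added or removed.

In Down, a particle at $w$ need not actually be erased, since Walk$(X,w)$ looks only to the left of $w$. So it suffices to visit the sites $w\notin X$ that have particles to their left. Let $d$ be the current number of elements of $S$ smaller than $w$. Each such site is of one of two kinds:

- (a) $w=m-i+\lambda_i$ with $\lambda_i>0$; here $|X|=\lambda_i-d$.
- (b) $w$ is the former position of the particle of column $j$, now in $S$; here $|X|=j-1-d$.

Keep the elements of $S$ that $w$ has not yet reached in a heap. The heap supplies $d$ and the next site of kind (b). Each removed box accounts for one insertion, one extraction, and at most one visit of kind (b). We conclude:

$(**)$ The expected cost of Down is $O(\log D)$ per box removed, plus $O(1)$ per site of kind (a) visited.

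*Proof of Theorem 2.* By (1) and Propositions 7 and 8, the process is generated from $\varnothing$ by at most $K$ calls of Up and at most $N$ calls of Down.

The numbers $k$ used by Up do not depend on the current partition. Sample them all in advance, at cost $O(NK)$. Their sum is $V$, and the window $[-N,V]$ is sufficient.

There are $V$ calls of Walk inside Up and at most $V$ inside Down. Together with the updates they cost $O(V\log(N+V))$ in expectation. Each call of Down visits at most $N$ sites of kind (a). Each of the $O(N+K)$ slices takes $O(N)$ operations to write. ∎

## 10. Application to tableaux

*Proof of Theorem 3.* Suppose first that $m<\infty$. By the branching rule, the shapes $\{u:T(u)\le t\}$, $t=m,m-1,\dots,0$, form a Markov chain with transition matrices $p^\downarrow(\sigma_{t-1};q^{t-1})$. We therefore obtain an exact sample by running Down$(\,\cdot\,,t)$ at the *levels* $t=m,\dots,1$ and writing $t$ in the boxes removed at level $t$.

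Exactly $n$ boxes are removed, and we can take $D=O(n)$. By $(**)$, the expected cost is $O(n\log n)$, apart from stepping through the levels and visiting the sites of kind (a). It remains to skip most of these.

*Clocks.* For $k\ge1$ put
$$\theta(k)=1-\frac{[k-1]}{[k]}=\frac{q^{k-1}}{[k]}.$$
Since $q\le1$, we have $\theta(k)\le1/k$. For each box $(i,j)\in\lambda$ and each level $t$ with $t+j-i\ge1$, let the box *ring* at level $t$ with probability $\theta(t+j-i)$. All rings are independent.

Let $\nu$ be the shape at the start of level $t$. At the site $w=t-i+\nu_i$ of kind (a), the probability of no transfer is
$$\frac{[w-|X|]}{[w]}=\frac{[t-i+d]}{[t-i+\nu_i]}=\prod_{j=d+1}^{\nu_i}\bigl(1-\theta(t+j-i)\bigr).$$
We may therefore use the following rule: transfer a particle if and only if some box $(i,j)$ with $d<j\le\nu_i$ rings at level $t$. The rings of row $i$ at level $t$ enter no other decision, so the law of the output is unchanged. Rows and levels without rings can now be skipped.

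Rings can be generated without scanning the levels. If $t_0+j-i\ge1$, the largest $t\le t_0$ at which $(i,j)$ rings is distributed as $U-(j-i)$, with $U$ sampled from $G^q_{1,\,t_0+j-i}$. A value below 1 means that there is no further ring. Indeed,
$$\theta(k)\prod_{l=k+1}^{M}\bigl(1-\theta(l)\bigr)=\frac{q^{k-1}}{[M]}.$$
Each ring thus costs one sample. We treat low and high levels separately.

*Levels $t\le2n$.* Generate all rings at these levels in advance, going through the boxes row by row, and append each ring to a list for its level. Every list is then sorted by rows, which is the order in which Down visits the sites of kind (a).

The expected number of rings of one box is at most $\sum_{k=1}^{2n}1/k$. Each ring is processed in $O(1)$ operations, and there are at most $2n$ lists. The expected cost is $O(n\log n)$.

*Levels $t>2n$.* Keep only the next ring of each box, in a heap ordered by decreasing level and then by increasing row. When a ring is extracted, discard it if its box was removed at an earlier level. Otherwise process it and generate the next ring of that box. At most $n$ rings are discarded.

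Let $R_t$ be the number of boxes of the current shape that ring at level $t$, and condition on the history of the higher levels. At most $n$ boxes are present. They ring independently, each with probability at most $1/n$, because $t+j-i>n$. Conditioning on the first ringing box shows that the mean of $R_t$, given $R_t\ge1$, is at most 2. Hence
$$\mathbb ER_t\le2\,\mathbb P(R_t\ge1).$$

If $R_t\ge1$, at least one box is removed at level $t$. Indeed, when $w$ reaches the first row with a ringing box, we have $d=0$, and the rule makes a transfer. So $R_t\ge1$ for at most $n$ levels, and
$$\mathbb E\sum_{t>2n}R_t\le2n.$$
The heap operations therefore cost $O(n\log n)$ in expectation. This proves the theorem for finite $m$.

*The case $m=\infty$.* Now $q<1$, so $\sum_k\theta(k)<\infty$. Almost surely each box has a highest ring, which is sampled using $G^q_{1,\infty}$. The algorithm and the cost estimates apply unchanged.

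Run the algorithms for finite $m$ and for $m=\infty$ with the same randomness. Their outputs coincide as soon as $m$ exceeds the highest ring. As $m\to\infty$, the target laws for finite $m$ converge to the target law for $m=\infty$, because the total weight is finite. Hence the output for $m=\infty$ has the required law. ∎
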